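# Reflexive counterexamples to Lempert's problem and the exact growth threshold for monomial convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang recently constructed a Banach sequence space, not isomorphic to $\ell^1$, on which every holomorphic function has an absolutely convergent monomial expansion. His space contains $\ell^1$. We prove that Tsirelson's reflexive space has the same convergence property. We determine exactly which fundamental functions occur among symmetric spaces with this property, and realize every nontrivial one by a reflexive space containing no $\ell^p$. We also classify the Lorentz, Orlicz and strongly asymptotic $\ell^1$ spaces with the property.

## 1. Introduction

A *sequence space* is a complex Banach space $c_{00}\subset X\subset\mathbb C^{\mathbb N}$ such that $x\in X$ and $|y|\le|x|$ imply $y\in X$ and $\|y\|\le\|x\|$. For a family $\mathcal F$ of holomorphic functions, $\operatorname{dom}\mathcal F$ is the set of $z$ such that $\sum_\alpha|c_\alpha(f)z^\alpha|<\infty$ for all $f\in\mathcal F$. We write $\mathcal P^m(X)$ for the continuous $m$-homogeneous polynomials.

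Call $X$ a **Lempert space** if $\operatorname{dom}H(O)=O$ for every complete Reinhardt domain $O\subset X$. This is equivalent to $\operatorname{dom}H(B_X)=B_X$ [W, Corollary 3.6].

We assume that $c_{00}$ is dense in $X$, which is necessary even for $\operatorname{dom}\mathcal P^2(X)=X$ [W, Theorem 3.1]. We normalize $\|e_j\|=1$. The distance from $\ell^1$ is measured by
$$t_X(n)=\sup\{\|x\|_1:\ \|x\|\le1,\ |\operatorname{supp}x|\le n\}.$$
Thus $X=\ell^1$ exactly when $t_X$ is bounded. If $X$ is symmetric (its norm is permutation invariant), averaging gives $t_X(n)=n/\varphi_X(n)$, where $\varphi_X(n)=\|e_1+\dots+e_n\|$ is the fundamental function.

Put $E_0(n)=n$, $E_{j+1}(n)=2^{E_j(n)}$ and $\log^*n=\min\{j:n\le E_j(1)\}$.

### Previous results

By work of Ryan [R] and Lempert [L], $\ell^1$ is a Lempert space; see [DMP, Theorem 3.1]. Lempert's problem, stated in [DMP, §7], asks whether it is the only one. A Lempert space lies in every $\ell^{1+\varepsilon}$ [DMP], and Bayart [B] obtained $t_X(n)=O(\log\log n)$. We do not use these two bounds.

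Defant and Kalton [DK] constructed a symmetric space other than $\ell^1$ on which all continuous *polynomials* have absolutely convergent expansions.

The strongest previous result is Wang's negative solution [W, Theorem 4.16]. For every nondecreasing unbounded $\Psi\ge1$, he constructs a symmetric Lempert space $Y\not\cong\ell^1$ with $t_Y\le\Psi$. The ball of $Y$ is generated by flat vectors, so $Y$ is a renormed Lorentz space $d(w,1)$ and contains $\ell^1$. His construction always gives $t_Y(n)\le2+\log^*n$.

### New results

**Theorem A.** *Tsirelson's space $T$ is a Lempert space. In particular, a Lempert space can be reflexive.*

Call $t:\mathbb N\to[1,\infty)$ **admissible** if it is nondecreasing, $t(1)=1$, and, for some constant $A$,
$$t(2^n)\le A\,t(n)\qquad(n\ge1).$$
Then $t(n)\le A^{\log^*n}$, and this upper bound is itself admissible.

**Theorem B.**

1. *If $\operatorname{dom}\mathcal P^2(X)=X$, in particular if $X$ is a Lempert space, then $t_X$ is admissible.*
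2. *For every unbounded admissible $t$ there is a reflexive symmetric Lempert space $X$, containing no copy of $c_0$ or of any $\ell^p$, such that $ct\le t_X\le t$ for some $c>0$.*

This contains Wang's existence theorem, now with reflexive spaces. Given $\Psi$, choose $k_0=1$ and $k_{j+1}\ge2^{k_j}$ with $\Psi(k_j)\ge2^j$. The function equal to $2^j$ on $[k_j,k_{j+1})$ is admissible, unbounded and at most $\Psi$.

Reflexive cannot be improved to superreflexive, since type $p>1$ forces $t_X(n)\ge cn^{1-1/p}$.

For the next result define the lattice norms
$$D_N(x)=\sup\Big\{\sum_{i=1}^N\|x1_{U_i}\|:\ U_1,\dots,U_N\text{ disjoint}\Big\}.$$
The space $X$ is *strongly asymptotic $\ell^1$* if there is $\kappa$ such that $D_n(x)\le\kappa\|x\|$ whenever $\operatorname{supp}x\subset[n,\infty)$.

**Theorem C.** *Let $X$ be a Lorentz space $d(w,1)$, an Orlicz sequence space, or a strongly asymptotic $\ell^1$ space. Then $X$ is a Lempert space if and only if $\operatorname{dom}\mathcal P^2(X)=X$. In the first two cases this holds if and only if $t_X$ is admissible. In the third case it holds if and only if, for some $\kappa$ and all $n$,*
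$$D_{2^n}(x)\le\kappa\|x\|\quad\text{whenever }\operatorname{supp}x\subset[n,\infty).\tag{1.1}$$

For example, the weight $w_j=A^{-\log^*j}$ gives a Lempert space $d(w,1)$ for every $A\ge1$. A weight of order $1/\log\log\cdots\log j$, with a fixed number of logarithms, never does.

Polynomials do not decide the question for arbitrary spaces. Write $\ell^1(X)$ for the $\ell^1$-sum of countably many copies of $X$.

**Theorem D.** *The space $\ell^1(X)$ is a Lempert space if and only if $X=\ell^1$. If $X\ne\ell^1$ is a symmetric Lempert space, then $Z=\ell^1(X)$ satisfies $\operatorname{dom}\mathcal P^m(Z)=Z$ for every $m$, but is not a Lempert space.*

**Sources of ideas.** Grouping the coordinates of one variable by their action on the other variables comes from [DK] and is also used in [W]. The passage from $2^n$ to $n$ as an obstruction in degree two also goes back to [DK]; the substance of Theorem B is the converse, part 2. Step 4 in §4 is a variant of [W, Lemma 4.10]. The symmetric norm in §4 follows the Davis and Figiel–Johnson pattern [LT, §3.b].

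The new ingredients are an absorption argument (Lemma 2.2), which removes the need for a ball generated by flat vectors, and the use of Erdős's box theorem [E], which gives the sharp growth rate.

## 2. A criterion

The normalization $\|e_j\|=1$ is not needed in this section. We write $x(j)$ for coordinates and $c_{00}^+$ for the nonnegative finitely supported vectors. Put $P^\#(x)=\sum_\alpha|c_\alpha(P)|x^\alpha$ and
$$\gamma_m(X)=\sup\{P^\#(x):P\in\mathcal P^m(X),\ \|P\|\le1,\ x\in c_{00}^+,\ \|x\|\le1\}.$$
We use the following known fact [W, Proposition 3.4 and Theorem 3.7]; see also [DMP, Theorem 5.1]:
$$X\text{ is a Lempert space}\iff\gamma_m(X)\le C^m\text{ for some }C\text{ and all }m.\tag{2.1}$$

For completeness, here is the implication from right to left. Given $f\in H(O)$ and $z\in O$, choose $\lambda>1$ with $\lambda z\in O$. The set $\{w:|w|\le\lambda|z|\}$ is compact, so $|f|\le M$ on some $r$-neighbourhood of it. Choose $n$ with $C\|z1_{(n,\infty)}\|\le r/2$. For $\alpha\in\mathbb N_0^n$, Cauchy's formula gives an $m$-homogeneous polynomial in the coordinates beyond $n$, with coefficients $c_{\alpha+\alpha'}(f)z^\alpha$ and norm at most $M\lambda^{-|\alpha|}r^{-m}$. The absolute monomial sum at $z$ is therefore at most $M\sum_{\alpha\in\mathbb N_0^n}\lambda^{-|\alpha|}\sum_m2^{-m}<\infty$.

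For a $k$-linear form $B$, let $B^\#$ be the form on $c_{00}$ with coefficients $|B(e_{i_1},\dots,e_{i_k})|$. For $z_1,\dots,z_k\in c_{00}^+$ define
$$\Gamma(z_1,\dots,z_k)=\sup\{B^\#(z_1,\dots,z_k):B\text{ symmetric},\ \|B\|\le1\},$$
with value $1$ when $k=0$. This function is symmetric, and sublinear in each variable. Write $z^{[k]}$ for $z$ repeated $k$ times. Polarization gives
$$P^\#(x)\le e^m\|P\|\,\Gamma(x^{[m]})\qquad(P\in\mathcal P^m(X)).\tag{2.2}$$
Expanding $B^\#$ and discarding nonnegative terms gives
$$\Gamma(z_1,\dots,z_m)\le e^m\,\Gamma\Big(\big(\tfrac1m\textstyle\sum_i z_i\big)^{[m]}\Big).\tag{2.3}$$
There are at most $2^{d+k}$ monomials of degree $k$ in $d$ variables, so Cauchy's inequality gives
$$\Gamma(y^{[k]})\le2^{d+k}\|y\|^k\quad\text{if }|\operatorname{supp}y|\le d.\tag{2.4}$$

For $u_1,\dots,u_k\in c_{00}^+$, let $\rho_N(u_1,\dots,u_k)$ be the least $\rho$ with the following property. Every colouring of $\prod_i\operatorname{supp}u_i$ with at most $N$ colours admits a partition into monochromatic boxes $U_1^l\times\dots\times U_k^l$ such that
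$$\sum_l\prod_{i=1}^k\|u_i1_{U_i^l}\|\le\rho.$$
In particular, $\rho_N(u)\le D_N(u)$.

**Lemma 2.1 (elimination).** *Let $z_1,\dots,z_j,u_1,\dots,u_k\in c_{00}^+$, where $j\ge0$. If $\prod_i|\operatorname{supp}z_i|\le s$ and $N\ge3^s$, then*
$$\Gamma(z_1,\dots,z_j,u_1,\dots,u_k)\le2\rho_N(u_1,\dots,u_k)\,\Gamma(z_1,\dots,z_j).$$

*Proof.* Divide $\mathbb C$ into three sectors of angle $2\pi/3$. Numbers in a single sector satisfy $\sum|w_l|\le2|\sum w_l|$.

Fix a symmetric $B$ with $\|B\|\le1$. Colour $\mathbf v\in\prod\operatorname{supp}u_i$ by the list of the sectors containing the coefficients $B(e_{\mathbf i},e_{\mathbf v})$, where $\mathbf i\in\prod\operatorname{supp}z_i$. This uses at most $3^s$ colours. Take boxes as in the definition of $\rho_N$, and put
$$B_l=B(\,\cdot\,,\dots,\cdot\,,u_11_{U_1^l},\dots,u_k1_{U_k^l}).$$
Each $B_l$ is symmetric and has norm at most $\prod_i\|u_i1_{U_i^l}\|$. The sector inequality, applied for each $\mathbf i$ and $l$, gives
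$$B^\#(z_1,\dots,z_j,u_1,\dots,u_k)\le2\sum_lB_l^\#(z_1,\dots,z_j).$$
The lemma follows. ∎

From now on $M_m=2^{m^2}$.

**Lemma 2.2 (absorption).** *Suppose that there is $C\ge1$ with the following property for all large $m$. Every $x\in c_{00}^+$ with $\|x\|\le1$ is a finite sum of vectors $x_\nu\in c_{00}^+$, and there are numbers $c_\nu\ge\|x_\nu\|$ with $\sum c_\nu\le C$, such that*
$$\Gamma(x_{\nu_1},\dots,x_{\nu_m})\le C^mc_{\nu_1}\cdots c_{\nu_m}\tag{2.5}$$
*whenever no index $\nu$ with $c_\nu\le C/M_m$ is repeated in $(\nu_1,\dots,\nu_m)$. Then $X$ is a Lempert space.*

*Proof.* Fix $d$. Let $G$ be the supremum of $\Gamma(x^{[m]})$ over nonnegative $x$ supported in $[1,d]$ with $\|x\|\le1$. It is finite by (2.4).

Expand $\Gamma(x^{[m]})$ by sublinearity. The tuples covered by (2.5) contribute at most $C^{2m}$. By (2.3), every other tuple contributes at most $e^mG\prod_i c_{\nu_i}$. The sum of $\prod_i c_{\nu_i}$ over these other tuples is at most
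$$\binom m2C^{m-2}\sum_{c_\nu\le C/M_m}c_\nu^2\le m^2C^m/M_m.$$
Hence
$$G\le C^{2m}+m^2(eC)^m2^{-m^2}G.$$
For all large $m$, independently of $d$, it follows that $G\le2C^{2m}$. By (2.2), $\gamma_m\le2(eC^2)^m$ for these $m$.

The finitely many remaining $\gamma_m$ are finite, because $\gamma_m\le2^{m+1}\gamma_{m+1}$. To see this, choose $j\notin\operatorname{supp}x$ and test the polynomial $z\mapsto\|e_j\|z(j)P(z)$ at $x+e_j/\|e_j\|$. Now apply (2.1). ∎

We need two elementary properties of $D_N$.

**Lemma 2.3.**

1. *Let $z$ be supported in a finite interval $J$, with $D_{2M}(z)\le c$. Then $J$ can be partitioned into intervals $I_\nu$ with $\sum_\nu\|z1_{I_\nu}\|\le c$, each of which is a singleton or satisfies $\|z1_{I_\nu}\|\le c/M$.*
2. *If $g_1,\dots,g_N\ge0$, then $\sum_i\|g_i\|\le D_N(\sum_i g_i)$.*

*Proof.* (1) Starting from the left, take consecutive minimal intervals on which $z$ has norm greater than $c/M$, for as long as possible. There are fewer than $M$ of them. Split off the last point of each. Together with the final remainder, this gives at most $2M$ intervals of the required kind.

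(2) By truncation, assume that $g=\sum g_i$ has finite support. Assign each $j\in\operatorname{supp}g$ to one of the sets $U_i$, choosing $i$ with probability $g_i(j)/g(j)$. Then $g_i=\mathbb E(g1_{U_i})$, and convexity applies. ∎

## 3. Tsirelson's space

**Theorem 3.1.** *Every sequence space satisfying (1.1) is a Lempert space.*

*Proof.* We may assume $\kappa\ge1$. First, (1.1) improves itself to
$$D_{E_j(n)}(x)\le j\kappa\|x\|\qquad(j\ge1,\ \operatorname{supp}x\subset[n,\infty)).\tag{3.1}$$
Indeed, $x'=x1_{[n,2^n)}$ satisfies $D_N(x')\le\|x'\|_1\le D_{2^n}(x')\le\kappa\|x\|$ for every $N$. The rest of $x$ is supported in $[2^n,\infty)$, and $E_{j+1}(n)=E_j(2^n)$. So (3.1) follows by induction on $j$.

Fix $m$ and $x\in c_{00}^+$ with $\|x\|\le1$. Put $x_0=x1_{[1,m]}$ and $c_0=1$. Since $2M_m\le E_3(m)$, Lemma 2.3(1) splits $x-x_0$ into pieces $x_\nu=x1_{I_\nu}$, where $m<I_1<I_2<\cdots$. With $c_\nu=\|x_\nu\|$ we have $\sum_{\nu\ge1}c_\nu\le3\kappa$, and each $I_\nu$ is a singleton or has $c_\nu\le3\kappa/M_m$.

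Consider $\nu_1\le\dots\le\nu_m$ in which no index $\nu\ge1$ with $|I_\nu|>1$ is repeated. Use Lemma 2.1 to remove the vectors with positive index from $\Gamma(x_{\nu_1},\dots,x_{\nu_m})$, one at a time, from right to left. Suppose that $x_\nu$ is being removed.

- If $I_\nu$ is a singleton, then $\rho_N(x_\nu)\le c_\nu$ for every $N$.
- Otherwise, let $n=\min I_\nu>m$. All preceding vectors are supported in $[1,n)$, so we may take $s=n^n$. Since $3^{n^n}\le E_3(n)$, (3.1) gives $\rho_{3^s}(x_\nu)\le3\kappa c_\nu$.

Each removal thus costs a factor of at most $6\kappa c_\nu$. What remains is $\Gamma(x_0^{[k]})$ for some $k\le m$, which is at most $4^m$ by (2.4). Lemma 2.2 applies with $C=24\kappa$. ∎

**Proof of Theorem A.** Let $T$ be Tsirelson's space in the Figiel–Johnson form [FJ]. It is reflexive and contains neither $c_0$ nor any $\ell^p$. By a theorem of Casazza and Odell [CO] (see [CS, Chapter V]), its norm is equivalent to the *modified Tsirelson norm*. This is the least norm satisfying
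$$\|x\|_T=\max\Big\{\|x\|_\infty,\ \tfrac12\sup\sum_{i=1}^n\|x1_{U_i}\|_T\Big\},$$
where the supremum is over all $n$ and all disjoint finite sets $U_1,\dots,U_n\subset[n,\infty)$. We use this norm from now on. Thus
$$D_n(x)\le2\|x\|_T\qquad(\operatorname{supp}x\subset[n,\infty)).\tag{3.2}$$

It is well known that (3.2) implies (1.1). Let $x$ be supported in $[n,\infty)$, and put $U_j=[n2^j,n2^{j+1})$ for $0\le j<n$. Applying (3.2) twice gives
$$\|x1_{[n,n2^n)}\|_1\le2\sum_{j<n}\|x1_{U_j}\|_T\le4\|x\|_T.$$
On the rest of $x$, (3.2) bounds $D_{2^n}$ by $2\|x\|_T$. So (1.1) holds with $\kappa=6$, and Theorem 3.1 applies. ∎

## 4. Symmetric spaces

Fix an unbounded admissible $t$ with constant $A\ge2$. In this section $C$ denotes constants depending only on $t$. Put
$$\theta=A^4,\qquad n_r=\min\{n:t(n)\ge\theta^r\}\quad(r\ge0).$$
Then $n_0=1$. We have $t(n_r)<A\theta^r$; for $r\ge1$ this follows from $n_r\le2^{n_r-1}$. Hence $t(E_3(n_r))<\theta^{r+1}$. Consequently
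$$n_{r+1}>E_3(n_r),\qquad\theta^r\le t(n)<\theta^{r+1}\quad(n_r\le n<n_{r+1}).\tag{4.1}$$

Let $F$ be one of two spaces indexed by $r\ge0$: either $\ell^1$, or the subspace of $T$ with norm $\|b\|_F=\|\sum_r b(r)e_{n_r}\|_T$. In both cases:

- **(F1)** $\|b\|_\infty\le\|b\|_F\le\|b\|_1$.
- **(F2)** $\|(b(r+1))_{r\ge0}\|_F\le\|b\|_F$.
- **(F3)** $D^F_{n_p}(b)\le2\|b\|_F$ if $\operatorname{supp}b\subset[p,\infty)$.

In the Tsirelson case, (F3) follows from (3.2). Property (F2) holds because moving coordinates to the right preserves the families allowed in the definition of the norm.

Let $x^*$ be the nonincreasing rearrangement of $|x|$. Define
$$K_r(x)=\sum_{j\le n_r}x^*(j),\qquad b_x=(\theta^{-r}K_r(x))_{r\ge0},$$
$$X_{t,F}=\{x\in c_0:b_x\in F\},\qquad\|x\|=\|b_x\|_F.$$
Each $K_r$ is a symmetric lattice norm, and $\|x\|_\infty\le\|x\|\le2\|x\|_1$. The inequality $b_{\sum x_k}\le\sum b_{x_k}$, applied to tails of absolutely convergent series, proves completeness. Also $c_{00}$ is dense, since $b_{x1_{(d,\infty)}}$ tends to zero coordinatewise and is dominated by $b_x$. We normalize the basis at the end of the section.

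Write $\varphi$ for the fundamental function. By (F1), $\varphi(n)\le\sum_s\theta^{-s}\min(n,n_s)$. By (4.1), $\sum_{s\le r}\theta^{-s}n_s\le C\theta^{-r}n_r$. Therefore
$$\varphi(n)\le C\theta^{-r}n\qquad(n\ge n_r).\tag{4.2}$$
Since $K_{r+1}(x)\le\theta^{r+1}\|x\|$, we also have
$$\sum_{j\le n}x^*(j)\le\theta\,t(n)\|x\|.\tag{4.3}$$
In particular, $\varphi(n)\asymp n/t(n)$.

**Proposition 4.1.** *For both choices of $F$, the space $X_{t,F}$ is a Lempert space.*

*Proof.* We verify the hypothesis of Lemma 2.2. Fix a large $m$ and a nonzero $x\in c_{00}^+$ with $\|x\|\le1$. By symmetry, assume $x=x^*$. Choose $h$ with $n_{h-1}\le m<n_h$, and $R>h$ with $\operatorname{supp}x\subset[1,n_{R+1}]$. Put
$$J_r=(n_r,n_{r+1}],\qquad\beta(r)=\theta^{-r}K_{r+1}(x).$$
By (F2), $\|\beta\|_F\le\theta$.

Since $2M_m\le n_{h+1}$, (F3) and Lemma 2.3(1) give a partition of $(h,R]$ into intervals $I_1<I_2<\cdots$. The numbers $\omega_\nu=\|\beta1_{I_\nu}\|_F$ satisfy
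$$\sum_\nu\omega_\nu\le2\theta,\qquad\text{and}\qquad|I_\nu|=1\ \text{ or }\ \omega_\nu\le2\theta/M_m.\tag{4.4}$$
Our decomposition of $x$ is
$$x_0=x1_{[1,n_{h+1}]},\qquad x_\nu=\sum_{r\in I_\nu}x1_{J_r}\quad(\nu\ge1).$$

**Step 1: reducing the supports of the pieces $x_\nu$, $\nu\ge1$.** For $r>h$ put $a_r=2\theta^{-r}\|x1_{J_{r-1}\cup J_r}\|_1$. Then
$$\sum_{h<r\le s}\theta^ra_r\le4\theta^s\beta(s).\tag{4.5}$$
In particular, $a_r\le4\omega_\nu$ for $r\in I_\nu$.

The entries of $x1_{J_r}$ have sum at most $\theta^ra_r$. Each entry is at most $\theta^ra_r/n_r$, because $x$ is nonincreasing and $|J_{r-1}|\ge n_r/2$. Thus $x1_{J_r}$ is a convex combination of vectors $a_r\theta^rn_r^{-1}1_S$ with $S\subset J_r$ and $|S|\le n_r$. Consequently $x_\nu$ lies in the convex hull of
$$\mathcal Y_\nu=\Big\{\sum_{r\in I_\nu}\frac{a_r\theta^r}{n_r}1_{S_r}:\ S_r\subset J_r,\ |S_r|\le n_r\Big\}.$$
If $I_\nu=[p,q]$, every $y\in\mathcal Y_\nu$ has support of size at most $2n_q$.

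**Step 2: one vector from an interval.** We claim that, for $I_\nu=[p,q]$,
$$D_N(y)\le C\omega_\nu\qquad(y\in\mathcal Y_\nu,\ N\le\sqrt{n_p}).\tag{4.6}$$
Let $U_1,\dots,U_N$ be disjoint and put $g=\sum_i b_{y1_{U_i}}$. Since $\sum_iK_s(1_{S_r\cap U_i})\le\min(n_r,Nn_s)$,
$$g(s)\le\theta^{-s}\sum_{r\in I_\nu,\ r\le s}\theta^ra_r+\sum_{r\in I_\nu,\ r>s}a_r\frac{\theta^rn_{r-1}}{\sqrt{n_r}}.$$
The first term vanishes for $s<p$. By (4.5), it is at most $4\beta(s)$ for $s\in I_\nu$, and at most $4\theta^{q-s}\beta(q)$ for $s>q$. The sum of the second term over all $s$ is at most
$$4\omega_\nu\sum_{r\ge1}\frac{r\theta^rn_{r-1}}{\sqrt{n_r}}\le C\omega_\nu,$$
by (4.1). Thus $g\le4\beta1_{I_\nu}+g'$ with $g'\ge0$ and $\|g'\|_1\le C\omega_\nu$. Lemma 2.3(2), (F1) and (F3) now give
$$\sum_i\|y1_{U_i}\|\le D_N^F(g)\le8\omega_\nu+\|g'\|_1.$$
This proves (4.6). Taking $N=1$ and using convexity, we get $\|x_\nu\|\le C_1\omega_\nu$ for some $C_1\ge1$ depending only on $t$.

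**Step 3: several vectors from one level.** For $r>h$ write $n=n_{r-1}$, so that $n>m$. Put
$$N_r=3^{(4n)^n},\qquad\delta=(N_rn^n)^{-1}.$$
If $m$ is large, then for every $r>h$,
$$N_r^2\le n_r,\qquad n^3\delta^{-n^n}<n_r.\tag{4.7}$$
Indeed, the double logarithms of the left sides are $O(n\log n)$, whereas $\log_2\log_2n_r>2^n$.

We claim that, if $I_\nu=\{r\}$ and $1\le k\le m$, then
$$\rho_{N_r}(y_1,\dots,y_k)\le(C\omega_\nu)^k\qquad(y_1,\dots,y_k\in\mathcal Y_\nu).\tag{4.8}$$

Choose sets $S_i\supset\operatorname{supp}y_i$ of size $n_r$. Every $H\subset S_1\times\dots\times S_k$ with $|H|\ge\delta n_r^k$ contains a box whose sides all have size $n$. This is Erdős's box theorem; we recall the proof. Choose $n$ independent uniform points from each $S_i$. Jensen's inequality, applied to one coordinate at a time, shows that all $n^k$ resulting tuples lie in $H$ with probability at least $\delta^{n^k}\ge\delta^{n^n}$. The probability of a repeated point in some $S_i$ is at most $n^3/n_r$, which is smaller by (4.7).

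Now colour $\prod\operatorname{supp}y_i$ with $N_r$ colours, and remove monochromatic boxes of side $n$ for as long as possible. At most $(n_r/n)^k$ boxes are removed. At most $N_r\delta n_r^k\le(n_r/n)^k$ points remain, and we treat each of them as a box. All these boxes have sides of size at most $n$. Therefore
$$\rho_{N_r}(y_1,\dots,y_k)\le2\Big(\frac{n_r}n\Big)^k\Big(\frac{a_r\theta^r\varphi(n)}{n_r}\Big)^k=2\Big(\frac{a_r\theta^r\varphi(n)}n\Big)^k.$$
By (4.2), $\theta^r\varphi(n)/n\le C\theta$. Since $a_r\le4\omega_\nu$, (4.8) follows.

**Step 4: reducing the support of $x_0$.** Put $\sigma=\|x_0\|_1\le\theta^{h+1}$. For $m<j\le n_{h+1}$ we have $x(j)\le\sigma/m$. For these $j$, let $\xi_j$ be independent $\{0,1\}$-valued random variables with means $mx(j)/\sigma$. Set
$$y_0=x1_{[1,m]}+\frac\sigma m\sum_j\xi_je_j.$$
Independence and Jensen's inequality give $\mathbb Ey_0^\alpha\ge x_0^\alpha$ for every multi-index $\alpha$.

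Suppose $|\alpha|\le m$. The sum of the $\xi_j$ with $j\notin\operatorname{supp}\alpha$ is independent of $y_0^\alpha$. By Markov's inequality, it is at most $2m$ with probability at least $1/2$. The other $\xi_j$ sum to at most $m$. Hence
$$x_0^\alpha\le2\,\mathbb E\big(y_0^\alpha\,1_{\{\sum\xi_j\le3m\}}\big)\qquad(|\alpha|\le m).\tag{4.9}$$
Let $\mathcal Y_0$ be the set of values of $y_0$ on the event $\sum\xi_j\le3m$. Since $m\ge n_{h-1}$, (4.2) shows that every $y_0\in\mathcal Y_0$ satisfies
$$|\operatorname{supp}y_0|\le4m,\qquad\|y_0\|\le1+\theta^{h+1}\varphi(3m)/m\le C.\tag{4.10}$$

**Step 5: elimination.** Let $0\le k\le m$ and $1\le\nu_{k+1}\le\dots\le\nu_m$. Suppose that no index $\nu$ with $|I_\nu|>1$ is repeated. Applying (4.9) and Step 1 to each form $B^\#$, we obtain
$$\Gamma(x_0^{[k]},x_{\nu_{k+1}},\dots,x_{\nu_m})\le2\max\Gamma(y_0^{[k]},y_{k+1},\dots,y_m),$$
where the maximum is over $y_0\in\mathcal Y_0$ and $y_i\in\mathcal Y_{\nu_i}$.

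Apply Lemma 2.1 from right to left, each time removing all vectors with the same index $\nu\ge1$. Let $p=\min I_\nu$ and $n=n_{p-1}>m$. There are at most $n$ preceding vectors, and each has support of size at most $4n$. So the lemma applies with $N=N_p$.

If $I_\nu$ is a singleton, use (4.8). Otherwise only one vector is being removed, and we use (4.6), which applies by (4.7). Finally, (2.4) and (4.10) give $\Gamma(y_0^{[k]})\le C^m$. Altogether,
$$\Gamma(x_0^{[k]},x_{\nu_{k+1}},\dots,x_{\nu_m})\le C^m\prod_{i>k}\omega_{\nu_i}.$$
In view of (4.4), Lemma 2.2 applies with $c_0=1$ and $c_\nu=C_1\omega_\nu$. ∎

**Proof of Theorem B(2).** Take $X=X_{t,F}$ with the Tsirelson choice of $F$. It is a Lempert space by Proposition 4.1.

Suppose that $X$ contains $c_0$ or some $\ell^p$, $1\le p<\infty$. By the usual gliding hump argument, $X$ has a block sequence $(v_k)$ equivalent to the unit vector basis of that space. We may assume $\|v_k\|_\infty\to0$. For $\ell^p$, replace the blocks by $l^{-1/p}$ times sums of $l$ consecutive blocks, with $l\to\infty$. For $c_0$ it is automatic, since $\varphi(n)\to\infty$.

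Then $b_{v_k}\to0$ coordinatewise. Put $\eta=\frac12\inf_k\|v_k\|$. After passing to a subsequence, there are disjoint finite intervals $L_k$ such that $w_k=b_{v_k}1_{L_k}$ satisfies $\|b_{v_k}-w_k\|_F\le\eta2^{-k}$. For a finite sum $v=\sum\lambda_kv_k$,
$$\sum_k|\lambda_k|w_k\le b_v\le\sum_k|\lambda_k|b_{v_k}.$$
Since $\eta\max_k|\lambda_k|\le\frac12\|v\|$, it follows that
$$\Big\|\sum\lambda_kw_k\Big\|_F\le\|v\|\le2\Big\|\sum\lambda_kw_k\Big\|_F.$$
Thus $T$ contains $c_0$ or $\ell^p$, a contradiction. By James's theorem [LT, §1.c], a space with an unconditional basis that contains neither $c_0$ nor $\ell^1$ is reflexive. So $X$ is reflexive.

Finally, give $X$ the symmetric norm
$$\|x\|'=\max\Big\{\tfrac12\|x\|,\ \sup_n\frac1{t(n)}\sum_{j\le n}x^*(j)\Big\}.$$
It is equivalent to $\|\cdot\|$ by (4.3). For this norm $\|e_j\|'=1$ and $t_X\le t$. The bound $t_X\ge ct$ follows from $\varphi(n)\asymp n/t(n)$. ∎

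## 5. Necessity and classification

We use a standard consequence of Hoeffding's inequality. If $\zeta_1,\dots,\zeta_L$ are Rademacher sums whose coefficient vectors have Euclidean norm at most $v$, then
$$\mathbb E\max_l|\zeta_l|\le C_0v\sqrt{\log(2L)},\tag{5.1}$$
with an absolute constant $C_0$. We regard elements of $c_{00}$ also as functionals on $X$, with norm $\|\cdot\|_*$.

**Proposition 5.1.** *Suppose that $\operatorname{dom}\mathcal P^2(X)=X$. There is $A$ such that, for every $n$ and all disjointly supported $f_1,\dots,f_{2^n}\in c_{00}^+$,*
$$\Big\|\sum_{i=1}^{2^n}f_i\Big\|_*\le A\max_{|S|\le n}\Big\|\sum_{i\in S}f_i\Big\|_*.$$

*Proof.* For every bounded symmetric bilinear form $B$ and all $x,y\in X$, the sum $\sum|B(e_i,e_j)x(i)y(j)|$ is finite, by the hypothesis applied at $|x|+|y|$. The trilinear maps
$$(B,x,y)\mapsto\sum_{i,j\le d}\tau_{ij}B(e_i,e_j)x(i)y(j),\qquad d\in\mathbb N,\ |\tau_{ij}|=1,$$
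are therefore pointwise bounded. The uniform boundedness principle gives $\gamma_2(X)<\infty$.

Normalize the maximum in the statement to be $1$. Put $N=2^n$ and $\Lambda=\|\sum f_i\|_*\ge1$. For signs $\varepsilon_{ij}$ define
$$Q(u,v)=\sum_{i<j}\varepsilon_{ij}u(i)v(j),\qquad P(x)=Q(y,y),\quad\text{where }y=(f_i(x))_{i\le N}.$$
Take a nonnegative unit vector $x$ norming $\sum f_i$. The supports of the $f_i$ are disjoint and $0\le f_i(x)\le1$. So, for every choice of signs,
$$P^\#(x)=\sum_{i<j}f_i(x)f_j(x)\ge\tfrac12(\Lambda^2-\Lambda).$$

Now let $x$ be any vector in the unit ball. Then $\|y\|_1\le\Lambda$. Write $y=y'+y''$, where $y'$ retains the $n$ entries of largest modulus. The normalization gives $\|y'\|_1\le1$ and $\|y''\|_\infty\le1/n$.

Let $s=\lceil n\Lambda\rceil$, and let $V$ be the set of vectors in $\{0,\pm1/n\}^N$ with at most $s$ nonzero entries. The real and imaginary parts of $y''$ lie in the convex hull of $V$. Hence
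$$\|P\|\le2\Lambda+4\max_{u,v\in V}|Q(u,v)|.$$
We have $|V|\le(2N+1)^s$. For random signs, each $Q(u,v)$ is a Rademacher sum whose coefficients have Euclidean norm at most $s/n^2$. By (5.1), some choice of signs satisfies
$$\|P\|\le2\Lambda+C\frac s{n^2}\sqrt{sn}\le C'\Lambda^{3/2},$$
with absolute constants $C,C'$. Thus $\Lambda^2-\Lambda\le2C'\gamma_2(X)\Lambda^{3/2}$, which bounds $\Lambda$. ∎

**Proof of Theorem B(1).** We have $t_X(n)=\sup_{|S|\le n}\|1_S\|_*$. Apply Proposition 5.1 to coordinate functionals. ∎

**Proof of Theorem C.** Every Lempert space satisfies $\operatorname{dom}\mathcal P^2(X)=X$.

*Strongly asymptotic $\ell^1$ spaces.* By Theorem 3.1, it suffices to derive (1.1) from $\operatorname{dom}\mathcal P^2(X)=X$. Let $\kappa$ be the strongly asymptotic constant. Take $x\in c_{00}^+$ supported in $[n,\infty)$, and disjoint sets $U_1,\dots,U_{2^n}$. Choose $f_i\ge0$ supported in $U_i\cap\operatorname{supp}x$ with $\|f_i\|_*\le1$ and $f_i(x)=\|x1_{U_i}\|$.

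Any sum of at most $n$ of the $f_i$ has norm at most $\kappa$. By Proposition 5.1, $\sum_i\|x1_{U_i}\|\le A\kappa\|x\|$. This gives (1.1) by density.

*Lorentz and Orlicz spaces.* By Theorem B(1), it suffices to show that admissibility of $t=t_X$ implies the Lempert property. If $t$ is bounded, then $X=\ell^1$ and Theorem 3.1 applies. Otherwise we show that $X$ coincides, with equivalent norm, with the Lempert space $L=X_{t,\ell^1}$.

By (4.1),
$$\|x\|_L=\sum_jx^*(j)\sum_{r:\,n_r\ge j}\theta^{-r}\asymp\sum_j\frac{x^*(j)}{t(j)}.$$
Thus $L$ is a Lorentz space, and $\varphi_L(n)\asymp n/t(n)=\varphi_X(n)$. For $x\in c_{00}$, summation by parts gives
$$\|x\|_X\le\sum_n\big(x^*(n)-x^*(n+1)\big)\varphi_X(n)\asymp\|x\|_L.$$
If $X=d(w,1)$, with norm $\sum w_jx^*(j)$, the first inequality is an equality and we are done.

Let $X$ have the Luxemburg norm of an Orlicz function $\Phi$, with $\Phi(1)=1$. Then $\Phi(t(n)/n)=1/n$. Also $t(j^2)\le A^2t(j)$, since $j^2\le E_2(j)$. Because $\Phi(u)/u$ is nondecreasing, every $u\ge0$ satisfies either $u\le t(j^2)/j^2$ or $u\le t(j^2)\Phi(u)$. For $\|x\|_X\le1$ it follows that
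$$\sum_j\frac{x^*(j)}{t(j)}\le A^2\sum_j\big(j^{-2}+\Phi(x^*(j))\big)\le3A^2.$$
Hence $X=L$ in this case too. ∎

## 6. Proof of Theorem D

Put $Z=\ell^1(X)$. If $X=\ell^1$, then $Z=\ell^1$ is a Lempert space.

Conversely, suppose that $Z$ is a Lempert space. By (2.1), $\gamma_m(X)\le\gamma_m(Z)\le C^m$. Theorem B(1) gives $x^*(j)\le A^{\log^*j}\|x\|/j$. Hence $\|x\|_2\le C_2\|x\|$ for some constant $C_2$.

Fix $x\in c_{00}^+$ with $\|x\|\le1$ and with support $S$ of size $n$. Let $B$ be an $m$-linear form on $\mathbb C^S$ whose coefficients are independent random signs. Write $\|B\|_{(2)}$ for its norm on the product of Euclidean unit balls.

The Euclidean ball has a $1/(2m)$-net $\mathcal N$ of size at most $(1+4m)^{2n}$. Replacing one argument at a time by a net point gives $\|B\|_{(2)}\le2\max_{\mathcal N^m}|B|$. By (5.1), we can fix the signs so that
$$\|B\|_{(2)}\le C_3\sqrt{nm\log(1+4m)}.$$

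For $z=(z^{(l)})_l\in Z$ define $P(z)=B(z^{(1)}|_S,\dots,z^{(m)}|_S)$. The arithmetic–geometric mean inequality gives $\|P\|\le(C_2/m)^m\|B\|_{(2)}$. The vector whose first $m$ components equal $x/m$, and whose other components vanish, has norm at most $1$. At this vector, $P^\#$ equals $(\|x\|_1/m)^m$. Therefore
$$\|x\|_1^m\le(CC_2)^mC_3\sqrt{nm\log(1+4m)}.$$
Taking $m$-th roots and letting $m\to\infty$ gives $\|x\|_1\le CC_2$. Thus $X=\ell^1$.

It remains to show that $\gamma_m(Z)<\infty$ for every $m$ when $X$ is a symmetric Lempert space. Split $\mathbb N$ into $m$ infinite sets, and let $R_i:X\to X$ be the contraction that reads off the coordinates in the $i$-th set. For any bounded $m$-linear form $B$ on $X$, symmetric or not, the polynomial $B(R_1x,\dots,R_mx)$ has norm at most $\|B\|$. Testing it on a sum of $m$ disjoint unit vectors gives
$$B^\#(x_1,\dots,x_m)\le m^m\gamma_m(X)\|B\|\prod_i\|x_i\|\qquad(x_i\in c_{00}^+).$$
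Now let $B$ be an $m$-linear form on $Z$, and let $z\ge0$ be finitely supported. Apply this estimate to each $m$-tuple of components of $z$ and sum. We obtain
$$B^\#(z,\dots,z)\le m^m\gamma_m(X)\|B\|\,\|z\|_Z^m.$$
By (2.2), $\gamma_m(Z)<\infty$. Hence $\operatorname{dom}\mathcal P^m(Z)=Z$. ∎
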